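\documentclass[a4paper,11pt]{article}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\CC}{\mathbb C}
\newcommand{\fm}{\mathfrak m}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cX}{\mathcal X}
\newcommand{\wt}{\widetilde}

\begin{document}
\title{\sffamily Classification of the integrable boundaries\\ of the multi-species ASEP}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find all the solutions of the reflection equation for the multi-species ASEP, for any number of species and any asymmetry $q\neq0,1$. They are not assumed to be regular, invertible or Markovian.

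We deduce the complete list of integrable boundary rates. Its only two-parameter families are those of Crampe, Finn, Ragoucy and Vanicat, as they conjectured. The rest of the list consists of exponentially many explicit one-parameter families. At $q=0$, we classify the boundaries which only inject.
\end{abstract}

\section{Introduction}

The asymmetric simple exclusion process (ASEP) is a basic solvable model of transport far from equilibrium \cite{Spitzer,Derrida}. With one species of particles, it stays integrable whatever the rates at which the reservoirs act. With several species this is no longer so, and the admissible rates are selected by the reflection equation \cite{skl}.

The case of two species was treated in \cite{CMRV}, where four two-parameter families were found. For $N-1$ species, Crampe, Finn, Ragoucy and Vanicat \cite{CFRV} constructed $\binom{N+1}{3}$ such families. They conjectured that no other Markovian solution has two or more free parameters, and checked this for $N=4$ under a bound on the degree in the spectral parameter. They also reported one-parameter solutions, without listing them. Later works study particular boundaries through $T$-$Q$ relations \cite{ZWG}, higher spin solutions \cite{KM} or stationary measures \cite{BT}. To our knowledge, the conjecture has remained open.

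The closest classification is due to Regelskis and Vlaar \cite{RV}, who found the invertible solutions for the standard $U_q(\widehat{sl}_N)$ $R$-matrix; the constant solutions had been obtained by Mudrov \cite{Mu}. The $R$-matrix of the ASEP differs from the standard one by a twist which does not factorise, so these results do not carry over \cite{CMRV}. For instance, the solutions of \cite{RV} have at most one off-diagonal entry in each row and column, unlike most of those of \cite{CFRV}. As in \cite{RV}, we separate variables in the components of the equation and use a cyclic symmetry, and we again meet nested pairs of indices.

In this paper we solve the reflection equation of the multi-species ASEP completely, and we prove the conjecture. The key observation is that the parameter $q$ can be eliminated from the equation. What remains becomes a set of rules on the chords of a circle, which can be solved by hand for all $N$.

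Section \ref{sec:model} fixes the model and the notation. Section \ref{sec:results} presents the integrable boundaries and the $K$-matrices. The reflection equation is solved in section \ref{sec:solve}. In section \ref{sec:markov} we extract the Markovian solutions, show that the algebra of \cite{CFRV} produces all of them, and discuss the case $q=0$.

\section{Multi-species ASEP}\label{sec:model}

\subsection{The model}

Each of $L$ sites carries a species $a\in\{1,\dots,N\}$, $N\ge2$. We write $[P]=1$ if $P$ holds and $[P]=0$ otherwise, $E_{ca}$ for the elementary matrices, and
\[
r=q-1,\qquad p_{ab}=q^{[a\le b]} .
\]
Two neighbours $a,b$ are swapped at rate $p_{ab}$, so that the local generator on $\CC^N\otimes\CC^N$ is $\fm|a,b\rangle=p_{ab}(|b,a\rangle-|a,b\rangle)$. The generator of the open chain is $B_1+\sum_i\fm_{i,i+1}+\overline B_L$. For $c\ne a$, the entry $B_{ca}$ is the rate of the transition $a\to c$ on the first site. A matrix is \emph{Markovian} if its off-diagonal entries are non-negative and its columns sum to zero.

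\subsection{Reflection equation}

Up to normalisation, the braided $R$-matrix is $\check R(x)=qx-1+(x-1)\fm$, that is
\begin{equation}\label{eq:R}
\check R(x)|a,b\rangle=(x-1)p_{ab}|b,a\rangle+r\,x^{[a>b]}|a,b\rangle .
\end{equation}
Let $K(x)$ be an $N\times N$ matrix, meromorphic on a connected open subset of $\CC$, and let $K_1=K\otimes1$. The reflection equation is $\cD(K)=0$, where
\begin{equation}\label{eq:RE}
\cD(K)=\check R(x/y)K_1(x)\check R(xy)K_1(y)-K_1(y)\check R(xy)K_1(x)\check R(x/y).
\end{equation}
A solution is \emph{regular} if $K(1)=1$. A boundary $B$ is \emph{integrable} if $B=\frac r2K'(1)$ for some regular solution. We do not impose unitarity. The right boundaries follow from the left ones by reversing the order of the species \cite[section 3.2]{CFRV}, so we only discuss $B$.

\paragraph{Rotations.} Let $Z(x)|a\rangle=|a+1\rangle$ for $a<N$, and $Z(x)|N\rangle=x|1\rangle$. The map $K(x)\mapsto Z(x)K(x)Z(1/x)^{-1}$ multiplies the last row and the last column by $x$, and moves the species $N$ to the front. We call its iterates \emph{rotations}, and we picture the species on a circle. A full turn multiplies $K$ by $x^2$. The next lemma is known in another normalisation \cite{KM}.

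\begin{lemma}\label{lem:rot}
For $q\neq0$, rotations map solutions to solutions.
\end{lemma}
\begin{proof}
Let $\Gamma=1\otimes\mathrm{diag}(q,1,\dots,1)$. One checks on basis vectors that
\[
\Gamma^{-1}\check R(x/y)\Gamma\,\big(Z(x)\otimes Z(y)\big)=\big(Z(y)\otimes Z(x)\big)\check R(x/y).
\]
Since $\Gamma$ commutes with $K_1$, one step of rotation changes $\cD(K)$ into
\begin{equation}\label{eq:cov}
\Gamma\,\big(Z(y)\otimes Z(x)\big)\,\cD(K)\,\big(Z(1/y)\otimes Z(1/x)\big)^{-1}\,\Gamma^{-1}.\qedhere
\end{equation}
\end{proof}

\section{Integrable boundary conditions}\label{sec:results}

\subsection{Presentation of the boundaries}

We describe three types of boundaries. Transitions which are not listed have rate zero. The notation $I_1<I_2<I_3$ stands for a partition of $\{1,\dots,N\}$ into consecutive intervals, called blocks.

\paragraph{Type I.} These are the boundaries of \cite{CFRV}. Choose $1\le s_1\le s_2<f_2\le f_1\le N$ with $f_1-f_2=s_2-s_1$, and $\alpha,\gamma>0$ with $\alpha+\gamma+r>0$. Define $\wt\alpha,\wt\gamma$ by
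\begin{equation}\label{eq:tilde}
\frac{\wt\alpha}{\alpha}=\frac{\wt\gamma}{\gamma}=\frac{\alpha+\gamma+r}{\alpha+\gamma}.
\end{equation}
The transitions are
\[
\begin{array}{ll}
a<s_1: & a\xrightarrow{\gamma}s_1,\quad a\xrightarrow{\alpha}f_1;\\
s_1\le a\le s_2: & a\xrightarrow{\alpha}s_1+f_1-a;\\
s_2<a<f_2: & \text{none for all these $a$, or }\ a\xrightarrow{\wt\gamma}s_2,\ a\xrightarrow{\alpha}f_2\ \text{ for all these $a$};\\
f_2\le a\le f_1: & a\xrightarrow{\wt\gamma}s_1+f_1-a;\\
a>f_1: & a\xrightarrow{\wt\gamma}s_1,\quad a\xrightarrow{\wt\alpha}f_1 .
\end{array}
\]

\paragraph{Type II.} Choose $I_1<I_2<I_3$ with $I_2$ and $I_1\cup I_3$ non-empty. Choose a map $\theta:I_1\cup I_3\to I_2$ which is weakly decreasing when $I_3$ is listed before $I_1$. The transitions are
\[
a\xrightarrow{\alpha}\theta(a)\quad(a\in I_1),\qquad a\xrightarrow{\alpha+r}\theta(a)\quad(a\in I_3),
\]
where $\alpha$ is any real number making the rates that occur positive.

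\paragraph{Type III.} Choose non-empty $I_1<I_2<I_3$. Put $(I',I'')=(I_3,I_1)$ if $q>1$ and $(I',I'')=(I_1,I_3)$ if $q<1$. Let $h$ be the element of $I_2$ adjacent to $I'$. Choose a weakly decreasing map $\theta:I_2\to I''$ and $0<\beta<|r|$. The transitions are
\[
a\xrightarrow{\beta}\theta(a)\quad(a\in I_2),\qquad v\xrightarrow{\beta}\theta(h),\quad v\xrightarrow{|r|-\beta}h\quad(v\in I').
\]

\begin{theorem}\label{thm:B}
Let $q>0$, $q\ne1$. A non-zero Markovian matrix is an integrable boundary if and only if it is of type I, II or III. In particular, the conjecture of \cite{CFRV} holds: outside type I, the integrable boundaries lie on finitely many lines.
\end{theorem}

Counting monotone maps, the numbers of families of types II and III are
\[
\sum_{j=1}^{N-1}(j+1)\binom{N-1}{j}=(N+1)2^{N-2}-1,\qquad \sum_{n=2}^{N-1}(2^{n-1}-1)=2^{N-1}-N .
\]

\paragraph{Examples.} Type II with $I_2=\{N\}$ is the boundary used in \cite{BT}. Some boundaries of types II and III are limits of type I, but not all. For $N=3$, the single transition $1\to2$ is integrable at any rate. In a limit of type I which keeps only this transition, one has $\alpha+\gamma+r=0$, so the rate is at most $1-q$.

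\subsection{$K$-matrices}

For $\mu,\nu\in\CC$ we put
\[
\phi(x)=\frac{\nu x+\mu}{x^2-1},\qquad \psi(x)=\phi(x)+\mu=\frac{x(\mu x+\nu)}{x^2-1}.
\]
Given $1\le s<f\le\ell\le N$, we call the species $a$ \emph{slow} if $a\le s$, \emph{intermediate} if $s<a<f$, \emph{fast} if $f\le a\le\ell$, and \emph{very fast} if $a>\ell$.

\begin{definition}
A \emph{standard} matrix is a matrix
\begin{align}
K(x)=\phi(x)+\mu\sum_{a\le s}E_{aa}+O&+\sum_{s<v<f}\Big(\lambda_vE_{vv}+t_v\,(uE_{sv}+E_{fv})\Big)\nonumber\\
&+\sum_{v>\ell}\Big(\frac{\kappa_v}{x}E_{vv}+t_v\big(u'E_{1v}+\frac1xE_{\ell v}\big)\Big),\label{eq:std}
\end{align}
where $O$ is a constant matrix, $\lambda_v,\kappa_v,t_v\in\CC$, $u,u'\in\CC^\times$, and the following holds for some $\xi\in\CC$.
\begin{itemize}
\item[(S1)] Each non-zero entry $O_{ca}$ joins a slow species and a fast species. The intervals with ends $a,c$ are pairwise nested. No column of $O$ has two non-zero entries.
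\item[(S2)] $O^2$ is $\xi$ times the projector on the slow and fast species, and $\lambda_v(\lambda_v-\mu)=\xi$, $\kappa_v(\kappa_v+\nu)=\xi$. For $v<v'$, either $\lambda_v=\lambda_{v'}$ or $(\lambda_v,\lambda_{v'})=(\mu,0)$; likewise, either $\kappa_v=\kappa_{v'}$ or $(\kappa_v,\kappa_{v'})=(0,-\nu)$.
\item[(S3)] If $t_v\ne0$ for some intermediate $v$, all the $\lambda_v$ have the same value $\lambda$, and
$O(u|s\rangle+|f\rangle)=-\lambda u|s\rangle+(\mu-\lambda)|f\rangle$.
\item[(S4)] If $t_v\ne0$ for some very fast $v$, all the $\kappa_v$ have the same value $\kappa$, and
$O(u'|1\rangle+|\ell\rangle)=-\kappa u'|1\rangle-(\nu+\kappa)|\ell\rangle$.
\end{itemize}
\end{definition}

\begin{theorem}\label{thm:K}
Let $q\in\CC\setminus\{0,1\}$. The solutions of the reflection equation are exactly the rotations of the standard matrices, multiplied by scalar functions. In particular, they do not depend on $q$.
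\end{theorem}

If $\xi\ne0$, then (S1) and (S2) force $O$ to pair each slow or fast species $a$ with $\bar a=\ell+1-a$, and $O_{a\bar a}O_{\bar aa}=\xi$. The solutions with $\xi=0$ allow arbitrary monotone maps, and $\mu=\nu=\xi=0$ gives nilpotent solutions.

\paragraph{The exchange.} Rotate the fast and very fast species to the front, and divide by $x$. This operation, which we call the \emph{exchange}, preserves the standard form. It swaps $\mu$ with $\nu$, slow with fast, intermediate with very fast, and (S3) with (S4). The new parameters are $\lambda_v^{\rm new}=\kappa_v+\nu$, $\kappa_v^{\rm new}=\lambda_v-\mu$, $u^{\rm new}=1/u'$ and $u'^{\,\rm new}=1/u$.

\section{Resolution of the reflection equation}\label{sec:solve}

This section proves theorem \ref{thm:K}. We write $w=xy$ and $k_a=K_{aa}$. We put $z_{ab}=x$ if $a>b$, and $z_{ab}=y$ otherwise. A star denotes the swap $x\leftrightarrow y$, so that $z_{ab}z_{ab}^*=w$.

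\subsection{Elimination of $q$}

Define
\begin{align*}
\eta_{abcd}&=[c\le b]+[d\le c]-[a\le b]-[d\le a],\qquad S^b_{ca}=\sum_e w^{[e>b]}K_{ce}(x)K_{ea}(y),\\
\cG_{abcd}&=(x-y)\eta_{abcd}K_{db}(x)K_{ca}(y)+z_{cd}K_{cb}(x)K_{da}(y)-z_{ab}K_{da}(x)K_{cb}(y),\\
\cE_{abcd}&=(w-1)\cG_{abcd}+(x-y)\big(\delta_{cb}S^b_{da}-\delta_{da}S^{a*}_{cb}\big),\\
\cX_{abc}&=z_{cb}S^b_{ca}-z_{ab}S^{b*}_{ca}.
\end{align*}
None of these depends on $q$. Since $\eta_{abcd}+\eta_{badc}=\delta_{cd}-\delta_{ab}$, we have
\begin{equation}\label{eq:sym}
\cE_{badc}^*=\cE_{abcd}.
\end{equation}

Split each factor $\check R$ in \eqref{eq:RE} into the two terms of \eqref{eq:R}. Then $y\langle c,d|\cD(K)|a,b\rangle$ equals
\begin{align*}
&(x-y)(w-1)(p_{cb}p_{dc}-p_{ab}p_{da})K_{db}(x)K_{ca}(y)+r(x-y)p_{db}\big(\delta_{cb}S^b_{da}-\delta_{da}S^{a*}_{cb}\big)\\
&\quad+r(w-1)p_{db}\big(z_{cd}K_{cb}(x)K_{da}(y)-z_{ab}K_{da}(x)K_{cb}(y)\big)+r^2\delta_{db}\cX_{abc}.
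\end{align*}
The number $\chi(e)=[e\le b]+[d\le e]-[d\le b]$ is $1$ on the closed arc running upwards from $d$ to $b$, and $0$ elsewhere. Hence $p_{eb}p_{de}=p_{db}(1+r\chi(e))$ and $\eta_{abcd}=\chi(c)-\chi(a)$. We obtain
\begin{equation}\label{eq:entry}
y\,\langle c,d|\cD(K)|a,b\rangle=r\big(p_{db}\,\cE_{abcd}+r\,\delta_{db}\,\cX_{abc}\big).
\end{equation}
Divide \eqref{eq:cov} by $r$ and let $q\to1$. This shows that a rotation permutes the $\cE_{abcd}$ and multiplies them by monomials. We may therefore rotate before examining any one of them.

For $d\ne a$, the equation $\cE_{abbd}=0$ reads
\begin{multline}\tag{F}
(w-1)\Big((x-y)\epsilon\,K_{db}(x)K_{ba}(y)+z^*_{db}\,k_b(x)K_{da}(y)-z_{ab}K_{da}(x)k_b(y)\Big)\\+(x-y)S^b_{da}=0,
\end{multline}
where $\epsilon=1$ if $b,a,d$ are distinct and in this cyclic order, and $\epsilon=0$ otherwise.

\begin{proposition}\label{prop:q}
If all the $\cE_{abcd}$ vanish, then all the $\cX_{abc}$ vanish and $K$ is a solution for every $q$. Conversely, if $K$ is a solution for one $q\ne0,1$, then all the $\cE_{abcd}$ vanish.
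\end{proposition}
\begin{proof}
Fix $a$. Put $\Delta_b=K_{ab}(x)K_{ba}(y)-K_{ab}(y)K_{ba}(x)$ and $\Sigma_b=\sum_ew^{[e>b]}\Delta_e$. Then $\Delta_a=0$ and
\[
\cE_{abab}=(w-1)z_{ab}\Delta_b+(x-y)\delta_{ab}\Sigma_a,\qquad \cX_{aba}=z_{ab}\Sigma_b .
\]

Suppose that $\cE=0$. Then all $\Delta_b$ vanish, so $\cX_{aba}=0$. For $d\ne a$, the definitions give
\[
z_{db}\,\cE_{abbd}+z_{ab}\,\cE^*_{abbd}=(x-y)\big(\epsilon\,\cE_{abdb}+\cX_{abd}\big),
\]
so $\cX_{abd}=0$. By \eqref{eq:entry}, $K$ is a solution.

Conversely, \eqref{eq:entry} and \eqref{eq:sym} give $\cE_{abcd}=0$ unless $(c,d)=(a,b)$. The entry with $a=b=c=d$ gives $(qx-y)\Sigma_a=0$. The entries with $(c,d)=(a,b)$ therefore give $q(w-1)\Delta_b+r\Sigma_b=0$ for all $b$. Since $\Sigma_{b-1}-\Sigma_b=(w-1)\Delta_b$, subtracting two consecutive equations gives $\Delta_b=q\Delta_{b-1}$. As $\Delta_a=0$ and $q\ne0$, all $\Delta_b$ vanish.
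\end{proof}

By \eqref{eq:sym}, the system $\cE=0$ consists of (F) and of
\[
\text{(G)}\quad \cG_{abcd}=0\ \ (c\ne b,\ d\ne a),\qquad\qquad \text{(H)}\quad \cE_{abba}=0\ \ (a<b).
\]
Indeed, the remaining equation $\cE_{aaaa}=0$ follows from (G), which contains $\Delta_b=0$. We solve (G), (F) and (H) in this order.

\subsection{Off-diagonal entries}

Write $g\sim g'$ if $g/g'$ is a non-zero constant. If $c\ne a$ and $K_{ca}\ne0$, we say that $a\to c$ is an \emph{arrow}, with tail $a$ and head $c$. We view it as the interval with ends $a,c$, carrying the \emph{weight} $K_{ca}$.

Two weighted intervals are \emph{compatible} in the following two cases:
\begin{itemize}
\item they are nested, and their weights satisfy $g\sim g'$;
\item one lies to the left of the other, with at most one common point, and $g_{\rm left}\sim x\,g_{\rm right}$.
\end{itemize}
Crossing intervals are never compatible. One step of rotation turns $[a,N]$ into $[1,a+1]$ and multiplies its weight by $x$; the other intervals are shifted. This preserves compatibility.

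Two species are \emph{twins} if they have two common heads and lie on the same arc between these heads.

\begin{lemma}\label{lem:G}
Equations (G) are equivalent to the following conditions.
\begin{itemize}
\item[(i)] Two arrows $a\to c$, $a\to d$ with $c<d$ satisfy $K_{ca}\sim K_{da}$ if $c<a<d$, and $K_{ca}\sim xK_{da}$ otherwise.
\item[(ii)] Two arrows whose tails are distinct and not twins are compatible.
\item[(iii)] Twins $a,b$ with heads $c,d$, rotated so that $c<a,b<d$, satisfy $K_{ca}\sim K_{cb}$ and $K_{ca}K_{db}=K_{cb}K_{da}$.
\end{itemize}
Condition (i) implies that no species has three heads.
\end{lemma}
\begin{proof}
If $a=b$ and $c=d$, the equation is trivial. If $a=b$ and $c<d$, then $\eta=[c<a<d]-1$, and separating variables gives (i). For three heads $c<d<e$, the power of $x$ between $c$ and $e$ would be the sum of the two other powers. This reads $0=1$ if $c<a<e$, and $1=2$ otherwise.

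If $c=d$ and $a<b$, then $\eta=[a<d<b]$. The equation says that $a\to d$ and $b\to d$ are compatible when both are arrows. The cases with the reversed inequalities follow from \eqref{eq:sym}.

Let now $a\ne b$ and $c\ne d$. Then $\eta\ne0$ exactly when the four indices are distinct and the intervals with ends $b,d$ and $a,c$ cross. If $b\to d$ and $a\to c$ are crossing arrows, the equation forces $K_{cb}K_{da}\ne0$, so $a,b$ are twins. For other tails the first term of $\cG$ thus vanishes. When $b\to c$ and $a\to d$ are arrows, the equation then says that
\[
K_{cb}\sim x^{[a>b]-[c>d]}K_{da}.
\]
The exponent is $0$ if they are nested, $1$ if $b\to c$ is on the left, and $-1$ if it is on the right. This is (ii).

Finally, take twins with $c<a<b<d$. The equations with a common head or a common tail say that the four weights are constant multiples of one function. Then $\cG_{abcd}=0$, and $\cG_{abdc}$ is a non-zero multiple of $K_{ca}K_{db}-K_{cb}K_{da}$. This is (iii).
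\end{proof}

We call a species with two heads a \emph{fork}. Its \emph{cap} is the open arc between its heads which contains it.

\begin{proposition}\label{prop:G}
A non-diagonal matrix satisfies (G) if and only if, after a rotation and a division by a scalar function, its off-diagonal part is that of \eqref{eq:std}, with $O$ satisfying (S1). The rotation and $s,f,\ell$ can be chosen to depend only on the set of arrows.
\end{proposition}
\begin{proof}
Assume (G). We attach a weighted interval, called a \emph{chord}, to each tail. If the tail is not a fork, the chord is its arrow. For a fork $v$, rotate so that its heads satisfy $c<v<d$. Then $K_{cv}\sim K_{dv}$, and the chord is $[c,d]$ with weight $K_{cv}$. Twins have the same chord, up to a constant factor in the weight.

\emph{A weighted interval compatible with both arrows of $v$ has no end in the cap of $v$, and is compatible with the chord of $v$.} Indeed, it crosses neither $[c,v]$ nor $[v,d]$. If it had an end in the cap, it would be nested with one of them and lie beside the other. This contradicts $K_{cv}\sim K_{dv}$. So it contains $[c,d]$ or lies beside it, and it has the same position relative to $[c,v]$. This proves the claim.

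By (ii), the claim applies to every arrow whose tail is neither $v$ nor a twin of $v$. Hence the cap of $v$ contains no head, and the only tails in it are $v$ and its twins. Moreover, the chord of $v$ is compatible with both arrows of any other fork $v'$ which is not a twin of $v$. We may apply the claim again to $v'$. Thus all chords are pairwise compatible, and no cap contains an end of a chord.

Each chord cuts the circle into two arcs. Choose among all these arcs one which is minimal for inclusion. Rotate so that its chord is $[1,\ell]$ and the arc runs upwards from $\ell$ to $1$. By minimality, and since chords do not cross, all chords lie in $[1,\ell]$. Their weights are then proportional, and we normalise them to be constants. By compatibility, no chord lies beside another, so they are pairwise nested. Let $[s,f]$ be the smallest.

The arrows whose tails are not forks define a matrix $O$ satisfying (S1). A cap contains no end of a chord, so it consists of the intermediate species or of the very fast species. Conditions (i) and (iii) give the columns of the forks the form \eqref{eq:std}.

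Conversely, the form \eqref{eq:std} satisfies (i) and (iii). The arrows of $O$ are nested and contain those of the intermediate forks, and all these have constant weights. A very fast fork $v$ has an arrow $[1,v]$ of constant weight which contains all of them, and an arrow $[\ell,v]$ of weight $\sim1/x$ which lies to their right. Hence (ii) holds.
\end{proof}

\subsection{Diagonal entries}

We keep the normalisation of proposition \ref{prop:G} and solve (F).

\paragraph{Pairs without an arrow.} Let $K_{da}=0$ and $d\neq a$. Only the paths $a\to e\to d$ contribute to (F). There is at most one such path, since otherwise the three sides of a triangle would be nested chords. If there is one, then for $b=e$ the left side of (F) is
\[
(x-y)\big((w-1)\epsilon+1\big)K_{de}(x)K_{ea}(y)\ne0 .
\]
So (F) holds for all such pairs if and only if
\begin{equation}\label{eq:trans}
O^2\text{ is diagonal, and $O$ preserves the span of the two heads of each fork.}
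\end{equation}

\paragraph{Arrows of $O$.} Let $a\to d$ be such an arrow, with $a<d$. Then (F) reads
\begin{equation}\label{eq:three}
\begin{aligned}
(w-1)\big(yk_b(x)-xk_b(y)\big)+(x-y)\,w\,\big(k_d(x)+k_a(y)\big)&=0&&(b<a),\\
(w-1)\,y\,\big(k_b(x)-k_b(y)\big)+(x-y)\big(wk_d(x)+k_a(y)\big)&=0&&(a\le b<d),\\
(w-1)\big(xk_b(x)-yk_b(y)\big)+(x-y)\big(k_d(x)+k_a(y)\big)&=0&&(b\ge d).
\end{aligned}
\end{equation}
For $b=a$ this is
\[
(y-y^{-1})k_a(y)=y\big(k_a(x)-k_d(x)\big)+\big(xk_d(x)-x^{-1}k_a(x)\big).
\]
The two brackets on the right must be constants $\mu$ and $\nu$, which means $k_a=\psi$ and $k_d=\phi$. Now take $k_b=\psi$ in the first line of \eqref{eq:three} and $k_b=\phi$ in the other two. Each line reduces to the identity
\begin{equation}\label{eq:id}
y(x^2-1)\phi(x)-x(y^2-1)\phi(y)+(x-y)\mu=0 .
\end{equation}
Subtracting these particular solutions, we find that \eqref{eq:three} is equivalent to
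\begin{equation}\tag{D}
k_a=\psi,\qquad k_d=\phi,\qquad
k_b\in\begin{cases}\psi+\CC x& b<a,\\ \phi+\CC& a<b<d,\\ \phi+\CC x^{-1}& b>d,\end{cases}
\end{equation}
for some $\mu,\nu$. We call this property (D) of the interval $[a,d]$.

Property (D) is preserved by rotations, once the weight is renormalised to a constant. If the moved species is not an end of the interval, this follows from $x^2\phi=\psi+\nu x$. If it is an end, it follows because swapping $\mu$ and $\nu$ turns $(\psi,\phi)$ into $(x\phi,\psi/x)$. Hence (F) is also equivalent to (D) for an arrow pointing downwards.

\paragraph{Arrows of a fork.} Let $v$ be an intermediate fork, and put $\rho=O_{fs}u$ and $\rho'=O_{sf}/u$.

For the arrow $v\to f$, the path through $s$ adds $(x-y)\rho\,w^{[s\ge b]}$ to the left side of \eqref{eq:three}. The same term is produced by replacing $k_b$ with $k_b+\rho$ for $s<b\le v$. So (F) is equivalent to property (D) of $[v,f]$ for this modified diagonal.

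For the arrow $v\to s$, the path through $f$ adds $(x-y)\rho'w^{[f>b]}$. The same term is produced by replacing $k_b$ with $k_b+\rho'$ for $v\le b<f$. So (F) is equivalent to property (D) of $[s,v]$ for that modified diagonal.

The residues of $k_v$ at $x=\pm1$ show that both properties involve the same $\mu,\nu$. Together they give $k_v=\psi-\rho=\phi-\rho'$ and
\begin{align*}
k_b&\in(\psi-\rho+\CC x)\cap(\phi+\CC)&&(s<b<v),\\
k_b&\in(\phi+\CC)\cap(\phi-\rho'+\CC x^{-1})&&(v<b<f).
\end{align*}
Thus they are equivalent to property (D) of $[s,f]$, together with $k_b=\phi+\lambda$ for all $s<b<f$, where $\lambda=\mu-\rho=-\rho'$. In view of \eqref{eq:trans}, the latter condition is (S3). By the exchange, a very fast fork gives property (D) of $[1,\ell]$ and (S4).

\medskip
The residues show again that all chords share the same $\mu,\nu$. Property (D) for $[1,\ell]$ and $[s,f]$ gives the diagonal of \eqref{eq:std}. Conversely, that diagonal has property (D) for every interval joining a slow and a fast species. So (F) is equivalent to the full form \eqref{eq:std}, together with \eqref{eq:trans}, (S3) and (S4).

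\subsection{The last equations}

For two functions $k,k'$, put
\[
\cH(k,k')=(w-1)\big(xk'(x)k(y)-yk(x)k'(y)\big)+(x-y)\big(k(x)k(y)-wk'(x)k'(y)\big).
\]
Let $\xi_a=(O^2)_{aa}$. When $\xi_a\ne0$, let $\bar a$ be the species with $a\to\bar a\to a$. By \eqref{eq:trans}, $a$ is then an end of no interval among the chords other than the one joining it to $\bar a$. Equation (H) reads
\begin{equation}\label{eq:H}
\cH(k_a,k_b)+(x-y)\big(w^{[\bar a>b]}\xi_a-w^{[\bar b>a]}\xi_b\big)=0\qquad(a<b).
\end{equation}
Expanding and using \eqref{eq:id}, we get
\begin{align*}
\cH(\phi+\lambda,\phi+\lambda')&=(x-y)(\lambda-\lambda')(\lambda-\mu+w\lambda'),\\
\cH(\phi+\lambda,\phi+\kappa/x)&=(x-y)\big(\lambda(\lambda-\mu)-\kappa(\kappa+\nu)\big).
\end{align*}
Set $\lambda_a=\mu$ for slow $a$ and $\lambda_a=0$ for fast $a$. Then \eqref{eq:H} becomes
\begin{align}
&(\lambda_a-\lambda_b)(\lambda_a-\mu+w\lambda_b)+w^{[\bar a>b]}\xi_a-w^{[\bar b>a]}\xi_b=0&&(a<b\le\ell),\label{eq:H1}\\
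&\lambda_a(\lambda_a-\mu)+\xi_a=\kappa_b(\kappa_b+\nu)&&(a\le\ell<b),\label{eq:H2}\\
&(\kappa_a-\kappa_b)\big(\kappa_a+w(\kappa_b+\nu)\big)=0&&(\ell<a<b).\label{eq:H3}
\end{align}
The last line follows from the first formula for $\cH$ by the exchange.

Assume these equations, and put $\xi=\xi_\ell$. If $\xi\ne0$, then $\bar\ell=1$, because $[1,\ell]$ is a chord. Taking $b=\ell$ in \eqref{eq:H1} gives $\lambda_a(\lambda_a-\mu)+\xi_a=\xi$ for all $a\le\ell$. Thus $\xi_a=\xi$ for slow and fast species, and $\lambda_v(\lambda_v-\mu)=\xi$ for intermediate ones. Equation \eqref{eq:H2} gives $\kappa_v(\kappa_v+\nu)=\xi$. Equation \eqref{eq:H1} for two intermediate species and equation \eqref{eq:H3} give the rest of (S2).

Conversely, assume (S2). Then \eqref{eq:H2} and \eqref{eq:H3} hold. If $\xi=0$, the sequence $\lambda_a$ has the form $\mu,\dots,\mu,0,\dots,0$, and \eqref{eq:H1} holds. If $\xi\ne0$, then $\bar a=\ell+1-a$ and all intermediate $\lambda_v$ have the same value $\lambda$. When $a,b$ are both slow or fast, the first term of \eqref{eq:H1} vanishes and $[\bar a>b]=[\bar b>a]$. For $a$ slow and $b$ intermediate, the left side is $w((\mu-\lambda)\lambda+\xi)=0$. For $a$ intermediate and $b$ fast, it is $\lambda(\lambda-\mu)-\xi=0$. For two intermediate species it vanishes trivially.

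We have shown that every standard matrix solves $\cE=0$, and that every non-diagonal solution has the announced form.

\paragraph{Diagonal solutions.} Here (H) says that $\cH(k_a,k_b)=0$ for $a<b$. If one $k_a$ is zero, this forces $K=0$. Otherwise $j=k_a/k_b$ satisfies
\[
(w-1)\big(xj(y)-yj(x)\big)+(x-y)\big(j(x)j(y)-w\big)=0 .
\]
Fix a generic $y$ and put $\mu=y(1-j(y))$ and $\nu=j(y)-y^2$, which are not both zero. We obtain
\begin{equation}\label{eq:ratio}
\frac{k_a}{k_b}=\frac{x(\mu x+\nu)}{\nu x+\mu}.
\end{equation}
This function is $1$, or has a simple zero at $x=0$, or is $x^2$. Applying this to consecutive species and to the pair $(1,N)$, we see that the sequence $k_1,\dots,k_N$ changes value at most twice. If it does so twice, then $k_1=x^2k_N$. After a rotation it therefore changes value at most once, and by \eqref{eq:ratio} the matrix is proportional to a standard one. This completes the proof of theorem \ref{thm:K}. \qed

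\section{Markovian solutions}\label{sec:markov}

\subsection{Proof of theorem \ref{thm:B}}\label{sec:proofB}

Let $B\ne0$ be Markovian and integrable. Its $K$-matrix is not diagonal, and is proportional to a rotation of a standard matrix $\phi+\Lambda(x)$. If $\mu+\nu=0$, then $\phi(1)+\Lambda(1)$ is finite and not scalar, which contradicts regularity. We may thus rescale so that $\mu+\nu=r$. The derivative of $1+\Lambda/\phi$ at $x=1$ is then $\frac2r\Lambda(1)$. One step of rotation adds $r$ to the diagonal entry of $B$ at the moved species. Hence:

\medskip\noindent
$(*)$ \emph{$B$ is obtained from $\Lambda(1)+\delta$, for a constant $\delta$, by moving a proper (possibly empty) final segment $J$ of the species to the front and adding $r$ to their diagonal entries.}

\medskip\noindent
Conversely, every matrix obtained in this way is integrable. In what follows, species keep their names under rotations. A \emph{sink} is a species with no outgoing arrow, that is, with $B_{aa}=0$.

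\paragraph{The case $\xi\ne0$.} The Markov property gives $B_{aa}B_{\bar a\bar a}=O_{\bar aa}O_{a\bar a}=\xi$ for each slow $a$. If $J$ contained a slow species, it would contain all the fast ones but not the species $1$. Then $B_{\bar a\bar a}$ would be constant while $B_{aa}$ takes two values, which is impossible. In the same way, $J$ contains all the fast species or none. Using the exchange if necessary, we may assume that $J$ consists of very fast species.

The slow species then jump to their partners at a common rate $\alpha>0$, and the fast ones at a common rate $\wt\gamma>0$. We have $\delta=-\wt\gamma$, $\mu=\wt\gamma-\alpha$ and $\xi=\alpha\wt\gamma$.

For the intermediate species, $\lambda=\wt\gamma$ or $\lambda=-\alpha$. In the first case they are sinks. In the second, $B_{vv}=-\alpha-\wt\gamma$ and (S3) gives $u=\wt\gamma/\alpha$. These are the two options of type I.

Write the roots of $\kappa(\kappa+\nu)=\xi$ as $\gamma>0$ and $-\wt\alpha<0$. Their product and sum give $\gamma\wt\alpha=\alpha\wt\gamma$ and $\wt\alpha+\wt\gamma=\alpha+\gamma+r$, which is \eqref{eq:tilde}. If some very fast $t_v$ is non-zero, (S4) gives $u'=-\wt\gamma/\kappa$.

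Suppose that $\kappa=\gamma$. Positivity of the rates forces $t_v=0$, hence $B_{vv}=0$. But $B_{vv}$ equals $\gamma-\wt\gamma=-r\gamma/(\alpha+\gamma)$ or $\gamma-\wt\gamma+r=r\alpha/(\alpha+\gamma)$, and neither is zero. So $\kappa=-\wt\alpha$ and $u'=\wt\gamma/\wt\alpha=\gamma/\alpha$. The total exit rate is $\wt\alpha+\wt\gamma$ for $v\notin J$ and $\alpha+\gamma$ for $v\in J$. Thus $B$ is of type I. Conversely, these data realise every boundary of type I in the form $(*)$.

\paragraph{The case $\xi=0$.} Colour white the slow species and those $v$ with $\lambda_v\ne0$ or $\kappa_v\ne0$. Colour the others black. By (S2), the diagonal of $\Lambda(1)$ equals $\mu$ on a white interval, then $0$ on a black one, then $\mu-r$ on a possibly empty white one. So in any rotation the species split into blocks $I_1<I_2<I_3$, where $I_2$ is one colour and $I_1\cup I_3$ is the other. The diagonal entries take a constant value $d_i$ on $I_i$, and $d_1=d_3+r$.

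We shall also use that chords do not cross and join opposite colours, that the cap of a fork has a single colour and contains no head, and that $O^2=0$.

\emph{Suppose that there is no fork.} Then every head is a sink. If $d_2=0$, each species of $I_1\cup I_3$ is a sink or has one arrow into $I_2$. A block $I_1$ or $I_3$ made of sinks meets no arrow, and we merge it into $I_2$. The absence of crossings is the monotonicity of $\theta$, so $B$ is of type II.

If $d_2<0$, then $I_2$ contains no head, so $I_1\cup I_3$ consists of sinks. As $d_1\ne d_3$, one of these two blocks is empty. After renaming the blocks, $B$ is again of type II.

\emph{Suppose that there is a fork $v$}, with heads $h,h'$. Let $B'$ be a rotation of $B$ in which $v$ lies between its heads. Conditions (S3) and (S4) say that
\begin{equation}\label{eq:fork}
B_{h'h}B_{hv}=(B'_{hh}-B'_{vv})B_{h'v},\qquad B_{hh'}B_{h'v}=(B'_{h'h'}-B'_{vv})B_{hv}.
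\end{equation}
By \eqref{eq:trans} and $O^2=0$, one of the heads, say $h'$, is a sink. So $B'_{h'h'}=B'_{vv}$.

If $h$ were a sink too, the three diagonal entries of $B'$ would be equal. Up to a constant, $B$ is obtained from $B'$ by adding $r$ on a final segment. Since $B_{hh}=B_{h'h'}=0$, this segment would contain both heads or neither, and we would get $B_{vv}=0$. This is absurd. Hence there is an arrow $h\to h'$, of rate $\beta>0$, and $B'_{hh}\ne B'_{vv}$.

In $B'$, the fork is in the same block as the head which shares its colour. That head is therefore $h'$. As $B_{vv}<0=B_{h'h'}$, the species $v$ and $h'$ lie in different blocks of $B$. From $d_1=d_3+r$ we get $v\in I'$, $h'\in I''$ and $h\in I_2$, with $I',I''$ as in type III. The diagonal of $B$ equals $-|r|$ on $I'$, $-\beta$ on $I_2$ and $0$ on $I''$. In particular, every fork lies in $I'$.

The cap of $v$ has a single colour, so $h$ is adjacent to $I'$ and the cap contains $I'$. All the species of $I'$ are tails, so they are $v$ and its twins. Each species of $I_2$ has one arrow, whose head is not in the cap and hence lies in $I''$. This defines $\theta$, which is weakly decreasing since chords do not cross.

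Finally, $B'_{hh}-B'_{vv}=B_{hh}-B_{vv}=|r|-\beta$, because the arc from $h$ to $v$ inside the cap is an interval both for $B$ and for $B'$. Together with $B_{hv}+B_{h'v}=|r|$, equation \eqref{eq:fork} gives $B_{h'v}=\beta$ and $B_{hv}=|r|-\beta$. Thus $B$ is of type III.

\paragraph{Types II and III are integrable.} We exhibit the form $(*)$, with $\xi=0$, $\nu=r-\mu$ and no intermediate species.
\begin{itemize}
\item For type II, move $I_3$ to the front. The slow species are $I_3\cup I_1$, the fast ones are $I_2$, and $\mu=-\alpha$.
\item For type III with $q>1$, move the species $\ge\theta(h)$ to the front. The slow species are the moved part of $I_1$, and the fast ones are $I_2$. Take $\mu=\beta$, $\kappa=\beta-r$ and $u'=\beta/(r-\beta)$.
\item For type III with $q<1$, move $I_2\cup I_3$ to the front. The slow species are $I_2$, and the fast ones are the elements of $I_3$ up to $\theta(h)$. Take $\mu=-\beta$, $\kappa=0$ and $u'=(|r|-\beta)/\beta$.
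\end{itemize}
In the last two cases, $t_v\ne0$ exactly on $I'$. Conditions (S1)--(S4) hold in all three cases. \qed

\subsection{Baxterisation}

Let $e_1=(\fm+q)/\sqrt q$ and $\omega=\sqrt q-1/\sqrt q$. Proposition 4.1 of \cite{CFRV} states that
\begin{equation}\label{eq:bax}
\big(1-(x-1)e_0\big)\big(1-(x^{-1}-1)e_0\big)^{-1}
\end{equation}
solves the reflection equation if and only if $e_0$, acting on the first site, satisfies
\begin{equation}\label{eq:alg}
e_1e_0e_1e_0-e_0e_1e_0e_1=\omega\,(e_0^2e_1e_0-e_0e_1e_0^2).
\end{equation}
Proposition 4.3 of \cite{CFRV} shows that each boundary of type I has a $K$-matrix proportional to \eqref{eq:bax}, with $e_0=-(B+\alpha+\gamma+r)/r$. The same algebra accounts for all the other boundaries.

\begin{proposition}
Let $q>0$, $q\ne1$. A non-zero integrable Markovian boundary $B$ determines its regular $K$-matrix up to a scalar function. For types II and III, this matrix is proportional to \eqref{eq:bax} with $e_0=-(B-B_{NN})/r$. Hence every such $B$ comes from a representation of \eqref{eq:alg}.
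\end{proposition}
\begin{proof}
By $(*)$, $K$ and $B$ have the same arrows. They determine the rotation and $s,f,\ell$, by proposition \ref{prop:G}. Then $B$ determines $\Lambda(1)$, since $\Lambda(1)_{\ell\ell}=0$. This in turn determines $\Lambda(x)$, $\mu=\Lambda(1)_{11}$ and $\nu=r-\mu$.

For types II and III we have $\xi=0$, so \eqref{eq:ratio} applies to $k_a/k_N$. Its value and its derivative at $x=1$ give
\[
\frac{k_a}{k_N}=\frac{r+(x-1)(B_{aa}-B_{NN})}{r+(x^{-1}-1)(B_{aa}-B_{NN})}.
\]
For a suitable order of the blocks, $B$ and $K$ are block triangular with scalar diagonal blocks, and those of $B$ are distinct. So $B$ is diagonalisable. The equations $\cX_{aNc}=0$ say that $[K(x),K(y)]=0$, so $K(x)$ preserves each eigenspace of $B$. By triangularity, it acts on the eigenspace of $B_{aa}$ as the scalar $k_a$. This gives \eqref{eq:bax}.
\end{proof}

\subsection{The totally asymmetric case}

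At $q=0$, the boundaries considered physical in \cite{CMRV} are the lower triangular ones, which only replace a species by a faster one. Four families were found there for $N=3$, and further non-triangular solutions were noticed and set aside.

\begin{proposition}\label{prop:tasep}
Let $q=0$.
\begin{itemize}
\item[(a)] A non-zero lower triangular Markovian matrix is integrable if and only if it is of type II with $I_3=\emptyset$, or of type III. This gives $2^N-N-1$ families.
\item[(b)] Let $1\le m<N$ and $\beta>0$. Let the species $\le m$ be sinks, and let each species $a>m$ jump at total rate $\beta$ to an arbitrary distribution on $\{1,\dots,m\}$, which may depend on $a$. This boundary is integrable.
\end{itemize}
\end{proposition}
\begin{proof}
By \eqref{eq:entry}, the reflection equation now says that $\cX=0$ and that $\cE_{abcd}=0$ for $d>b$. By proposition \ref{prop:q}, it still follows from $\cE=0$.

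(a) Let $K$ be a regular solution with $K'(1)$ lower triangular. Cut the species after $b$. Let $P_1,P_2$ be the diagonal blocks of $K$ and $Q$ its upper right block, so that $Q(1)=Q'(1)=0$. For $c\le b<a$, the equations $\cX_{abc}=0$ read
\[
y\big(P_1(x)Q(y)+wQ(x)P_2(y)\big)=x\big(P_1(y)Q(x)+wQ(y)P_2(x)\big).
\]
Differentiating at $y=1$ gives $Q(x)(2+P_2'(1))=P_1'(1)Q(x)$. On the other hand, $[K(x),K'(1)]=0$ gives $Q(x)P_2'(1)=P_1'(1)Q(x)$. Hence $Q=0$, and $K$ is lower triangular.

By \eqref{eq:sym}, $\cE_{abcd}=0$ whenever $d>b$ or $c>a$. Let $d\le b$ and $c\le a$. For a lower triangular $K$, the term containing $\eta$ then vanishes, and so do the other terms of $\cE_{abcd}$ unless $a=b=c=d$. In that last case $\cE_{aaaa}=0$ as well. So $\cE=0$. Sections \ref{sec:solve} and \ref{sec:proofB} use only this system and the fact that $r$ is real and non-zero, so they apply with $r=-1$.

(b) Take $K=\phi+\beta\sum_{a\le m}E_{aa}+O$ with $\mu=\beta$ and $\nu=-1-\beta$, where $O$ is supported on the entries $O_{ca}$ with $c\le m<a$. No product of two entries of $O$ occurs in $\cX$, nor in $\cE_{abcd}$ for $d>b$. The equations are therefore affine in $O$. They hold when $O$ has at most one non-zero entry, since $K$ is then standard. So they hold for all $O$.
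\end{proof}

Part (b) gives families with $1+(m-1)(N-m)$ free parameters. The hypothesis $q\ne0$ thus cannot be removed from theorems \ref{thm:B} and \ref{thm:K}.

\section{Conclusion and perspectives}

For $q\ne0,1$, the reflection equation of the multi-species ASEP is now solved for all $N$. Among its Markovian solutions, those which allow a transition and its reverse are exactly the ones of \cite{CFRV}. All the others are governed by a monotone map and a single rate.

Two values of $q$ lie outside our theorems. At $q=1$ one has to use the rational $R$-matrix, for which we refer to \cite{AACDFR}. At $q=0$ we have classified only the triangular boundaries of proposition \ref{prop:tasep}(a), and we do not have the full list of the others.

It would be interesting to compute the stationary states for types II and III, for instance by extending the vertex construction of \cite{BT} to a general map $\theta$. One may also ask whether the chord rules extend to an arbitrary twist of the $R$-matrix, which would unite theorem \ref{thm:K} with the result of \cite{RV}.

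\end{document}
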